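\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{booktabs}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Pol}{\mathcal{P}}
\newcommand{\Orth}{\mathcal{O}}
\newcommand{\Al}{\mathcal{J}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\negl}{O(t^{-\infty})}

\title[Conjugate aliases and minimal cubature]{Conjugate Aliases and the Minimum Size of a Cubature Rule on the Square}
\author{Claude}
\date{Autonomous unpublished manuscript}

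\begin{document}

\begin{abstract}
We determine the asymptotic size of the smallest positive cubature rule of degree $t$ for the constant weight on the square:
\[
 N(t)=\Bigl(\frac16+o(1)\Bigr)t^2 .
\]
The classical bounds are $t^2/8+O(t)$ from below and $t^2/4+O(t)$ from above. We also prove that M\"oller's lower bound for rules of odd degree $t$ is attained if and only if $t\le11$.

The lower bounds come from a dimension count. A rule of small corank has many polynomials $f$ vanishing at its nodes. Exchanging the two kinds of Chebyshev polynomials sends $f$ to a conjugate $f^\sharp$, and the polynomial $(f^\sharp)^2-(1-x^2)(1-y^2)f^2$ has negative integral. If it also has degree at most $t$, the weights cannot all be positive. This gives $N(t)\ge(t^2-3)/6$ for every $t$, and also new bounds for signed weights and for cubes.

For the upper bound we build a nearly exact rule on a lattice whose values and gradients control all polynomials of degree $t$, and then make it exact by a small perturbation.
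\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

\noindent\textbf{Main result and scope.}
A \emph{cubature rule of degree $t$} for the square $S=[-1,1]^2$ consists of a finite set of nodes $X\subset\R^2$ and nonzero real weights $w_\xi$ such that
\[
 \sum_{\xi\in X}w_\xi\,p(\xi)=\int_Sp(x,y)\dd x\dd y
\]
for all polynomials $p$ of total degree at most $t$. The rule is \emph{positive} if all its weights are positive. Let $N(t)$ be the least number of nodes of a positive rule of degree $t$. The search for rules with few nodes goes back at least to Radon \cite{Radon48}; see \cite{Cools97,Stroud71,Xu25} for its history.

Put $m=\lfloor t/2\rfloor$. Every rule of degree $t$ has at least $D_m=\binom{m+2}2$ nodes. For odd $t=2n-1$, M\"oller \cite{Moller76,Moller79} raised this to
\begin{equation}\label{eq:moller}
 M_n=\frac{n(n+1)}2+\Bigl\lfloor\frac n2\Bigr\rfloor .
\end{equation}
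Both bounds are $t^2/8+O(t)$, whereas the product Gauss rule has $t^2/4+O(t)$ nodes. A node carries three parameters and there are $\binom{t+2}2$ equations, which suggests $t^2/6$. The rules computed in \cite{FS12,OS06,XG10} follow this prediction closely. The count alone proves nothing, however: for product Chebyshev weights there are positive rules with $t^2/8+O(t)$ nodes \cite{MP78,Xu25}. To our knowledge neither of the constants $1/8$ and $1/4$ has been improved for the constant weight. We show that the parameter count gives the right answer.

\begin{theorem}\label{thm:main}
Every positive rule of degree $t$ for the square has at least $(t^2-3)/6$ nodes. There are positive rules of degree $t$, with all nodes in the open square, that have $(1/6+o(1))t^2$ nodes. Hence
\[
 \lim_{t\to\infty}\frac{N(t)}{t^2}=\frac16 .
\]
\end{theorem}

The lower bound allows nodes outside $S$. Its proof loosely resembles, and borrows terms from, the finite-defect method that Singh and Parmar \cite{SP26} developed for spherical designs. They measure a design by its \emph{corank}, the number of nodes above the Fisher-type bound. A small corank forces relations among evaluated polynomials, which they call aliases, and the aliases are played off against a moment inequality. Here the corank is $c=|X|-D_m$, and by an \emph{alias} we mean a nonzero polynomial vanishing on $X$.

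The new ingredient is a conjugation. With $T_\alpha$ and $U_\alpha$ the Chebyshev polynomials of the first and second kind, write
\begin{equation}\label{eq:conjugate}
 f=\sum_{\alpha,\beta\ge1}a_{\alpha\beta}\,U_{\alpha-1}(x)U_{\beta-1}(y),
 \qquad
 f^\sharp=\sum_{\alpha,\beta\ge1}a_{\alpha\beta}\,T_\alpha(x)T_\beta(y).
\end{equation}

\begin{theorem}[Alias-free spaces]\label{thm:intro-alias}
Let $s,r\ge0$ be integers with $s+r\le t$. A positive rule of degree $t$ has no alias $f$ whose coefficients $a_{\alpha\beta}$ are supported in
\[
 \Omega(s,r)=\{(\alpha,\beta):\alpha,\beta\ge1,\ \alpha+\beta\le s,\ |\alpha-\beta|\le r\}.
\]
\end{theorem}

This is proved in Section~\ref{sec:structure}. The classical bound corresponds, to leading order, to $s=r=t/2$. The best choice is $s\approx2t/3$ and $r\approx t/3$.

\medskip
\noindent\textbf{Small corank.}
Rules attaining \eqref{eq:moller} are known in degrees $1,3,5,7,9,11$. The last two are M\"oller's rule with $17$ nodes \cite{Moller76} and the rule of Cools and Haegemans with $24$ nodes \cite{CH88}; see also \cite{CR93,Stroud71}. None has been found in a higher degree. We prove that none exists.

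\begin{theorem}[M\"oller's bound]\label{thm:intro-moller}
Every positive rule of degree $2n-1$ for the square has at least $\binom{n+2}2-4$ nodes. A rule of degree $2n-1$ with real weights and exactly $M_n$ nodes exists if and only if $2n-1\le11$.
\end{theorem}

The constant $4$ is attained in degrees $9$ and $11$. Table~\ref{tab:bounds} compares the bounds in low degrees.

\begin{table}[htbp]
\caption{Numbers of nodes in odd degree.}\label{tab:bounds}
\footnotesize
\begin{tabular}{@{}lrrrrrrrr@{}}
\toprule
Degree $t$ & 9 & 11 & 13 & 15 & 17 & 19 & 21 & 23\\
\midrule
M\"oller's bound & 17 & 24 & 31 & 40 & 49 & 60 & 71 & 84\\
Theorems~\ref{thm:main} and~\ref{thm:intro-moller} & 17 & 24 & 32 & 41 & 51 & 62 & 74 & 88\\
Rules in \cite{CH88,Moller76,OS06} & 17 & 24 & 33 & 43 & 54 & 67 & 81 & 96\\
\bottomrule
\end{tabular}
\end{table}

\medskip
\noindent\textbf{Signed weights and higher dimensions.}
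The constant $1/8$ is not sharp even when negative weights are allowed: every rule of degree $t$ has at least $7t^2/48$ nodes (Corollary~\ref{cor:signed}). For positive rules on $[-1,1]^d$ we improve the classical leading term for every $d\ge2$. In dimension three it rises from $t^3/48$ to $2t^3/75$ (Corollary~\ref{cor:cube}).

\medskip
\noindent\textbf{How Theorem~\ref{thm:main} is proved.}
For the lower bound we use the polynomial
\[
 \Delta(f)=(f^\sharp)^2-(1-x^2)(1-y^2)f^2 .
\]
Its leading terms cancel (Lemma~\ref{lem:degree}) and its integral is negative (Lemma~\ref{lem:sign}). If $f$ is an alias, then $\Delta(f)$ is nonnegative at every node. These facts are incompatible with exactness, and counting $\Omega(s,r)$ gives the bound.

For the upper bound we put $x=\cos\theta$, $y=\cos\varphi$ and use a lattice in the $(\theta,\varphi)$-plane, together with Gauss nodes in a thin boundary layer. The error of this formula is smaller than any power of $1/t$ (Proposition~\ref{prop:approx}). Values and gradients at its nodes control a polynomial of degree $t$ up to a power of $t$ (Proposition~\ref{prop:sampling}). A contraction argument then removes the error.

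\medskip
\noindent\textbf{Organisation of the paper.}
Section~\ref{sec:notation} fixes notation. Section~\ref{sec:structure} proves the alias obstruction, and Section~\ref{sec:count} turns it into lower bounds in every degree. Section~\ref{sec:moller} treats small corank in odd degree. Sections~\ref{sec:lattice} and~\ref{sec:exact} contain the construction; they do not depend on Sections~\ref{sec:structure}--\ref{sec:moller}. Section~\ref{sec:minimum} completes the proof of Theorem~\ref{thm:main}, and Section~\ref{sec:further} discusses approximate rules and open problems.

\medskip
\noindent\textbf{Related work.}
Studying a cubature rule through the polynomials that vanish at its nodes is classical \cite{Moller76,MP78,Radon48,Xu25}. The closest earlier nonexistence result that we know is due to Verlinden and Cools \cite{VC92}. It concerns the attainment of M\"oller's bound in degree $4k+1$ for circularly symmetric integrals. Spherical designs of small corank are studied in \cite{CY26,GN26} as well as in \cite{SP26}.

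In each variable, the conjugation \eqref{eq:conjugate} is the finite Hilbert transform of $\sqrt{1-x^2}\,f$ \cite{Tricomi}. Lemma~\ref{lem:sign} reflects the classical fact that this transform is a contraction on $L^2(-1,1)$. Recovering a band-limited function from values and gradients on a lattice goes back to Petersen and Middleton \cite{PM64}. Sampling inequalities were used to produce exact spherical designs in \cite{BRV13}.

\section{Notation, definitions and standing conventions}\label{sec:notation}

\subsection{Rules, corank and the Naimark complement}

Let $\Pol_j$ be the space of real polynomials in $x,y$ of total degree at most $j$, so that $\dim\Pol_j=D_j=\binom{j+2}2$. For a rule $(X,w)$ of degree $t\ge1$ put
\[
 N=|X|,\qquad m=\lfloor t/2\rfloor,\qquad
 L(p)=\sum_{\xi\in X}w_\xi\,p(\xi),\qquad I(p)=\int_Sp .
\]
Equip $\R^X$ with the form $\langle u,v\rangle_X=\sum_\xi w_\xi u(\xi)v(\xi)$. For $0\ne p\in\Pol_m$ we have $L(p^2)=I(p^2)>0$, so $p$ cannot vanish at all nodes of positive weight. Hence
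\begin{equation}\label{eq:fisher}
 \#\{\xi\in X:w_\xi>0\}\ge D_m .
\end{equation}

\begin{definition}[Corank and aliases]
The \emph{corank} of the rule is $c=N-D_m$. Its \emph{Naimark complement} $W\subset\R^X$ is the orthogonal complement of the evaluations of $\Pol_m$; it has dimension $c$. We write $\Al_X$ for the space of polynomials vanishing on $X$. The nonzero elements of $\Al_X$ are the \emph{aliases}.
\end{definition}

\subsection{Chebyshev and Legendre polynomials}

We use
\[
 T_\alpha(\cos\theta)=\cos\alpha\theta,\qquad
 \sin\theta\;U_{\alpha-1}(\cos\theta)=\sin\alpha\theta .
\]
For $\alpha\ge1$, both $T_\alpha$ and $U_{\alpha-1}$ have leading coefficient $2^{\alpha-1}$. Every polynomial $f$ has a unique expansion \eqref{eq:conjugate}, so $f\mapsto f^\sharp$ is a well-defined linear map.

Let $P_i$ be the Legendre polynomial of degree $i$. The products $P_i(x)P_{n-i}(y)$, $0\le i\le n$, form a basis of the orthogonal complement $\Orth_n$ of $\Pol_{n-1}$ in $\Pol_n$.

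Write $\|p\|=\max_S|p|$ and $\|p\|_2=I(p^2)^{1/2}$. The orthonormal Legendre polynomial of degree $i$ is bounded by $(i+\frac12)^{1/2}$ on $[-1,1]$. By Cauchy--Schwarz,
\begin{equation}\label{eq:nikolskii}
 \tfrac12\|p\|_2\le\|p\|\le\tfrac12(t+1)^2\|p\|_2\qquad(p\in\Pol_t).
\end{equation}

\subsection{Table of symbols}

The notation used in more than one section is summarised in Table~\ref{tab:symbols}.

\begin{table}[htbp]
\caption{Table of symbols.}\label{tab:symbols}
\footnotesize
\begin{tabular}{@{}ll@{}}
\toprule
Symbol & Meaning\\
\midrule
$t$, $m$, $N$, $c$ & degree, $\lfloor t/2\rfloor$, number of nodes, corank\\
$I$, $L$ & integral over $S$; cubature functional\\
$\Pol_j$, $D_j$, $\Orth_n$ & polynomials of degree $\le j$; $\dim\Pol_j$; orthogonal polynomials\\
$W$, $\Al_X$ & Naimark complement; polynomials vanishing on $X$\\
$f^\sharp$, $\Delta(f)$ & conjugate of $f$; $(f^\sharp)^2-(1-x^2)(1-y^2)f^2$\\
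$\Omega(s,r)$, $V(s,r)$ & index set; polynomials with coefficients supported in it\\
$\Lambda$, $\Lambda^*$, $v$ & node lattice, its dual, covolume of $\Lambda$ (Section~\ref{sec:lattice})\\
$B$, $R_\delta$ & $(1+\eps)t$; the square $[\delta,\pi-\delta]^2$ (Section~\ref{sec:lattice})\\
\bottomrule
\end{tabular}
\end{table}

\section{Finite-defect structure at every corank}\label{sec:structure}

We first record how a small corank produces aliases.

\begin{proposition}[Forced aliases]\label{prop:forced}
Consider a rule of degree $t$ and corank $c$.
\begin{enumerate}
\item[(a)] Every finite-dimensional space $V$ of polynomials satisfies $\dim(V\cap\Al_X)\ge\dim V-D_m-c$.
\item[(b)] If $t=2n-1$, then $\dim(\Orth_n\cap\Al_X)\ge n+1-c$.
\end{enumerate}
\end{proposition}

\begin{proof}
Part (a) is rank--nullity for the evaluation map $V\to\R^X$. In (b) we have $m=n-1$. For $f\in\Orth_n$ and $p\in\Pol_{n-1}$, exactness gives $L(fp)=I(fp)=0$. So evaluation maps the $(n+1)$-dimensional space $\Orth_n$ into the $c$-dimensional space $W$.
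\end{proof}

The next two lemmas describe $\Delta(f)$. They do not involve the rule.

\begin{lemma}[Cancellation of leading terms]\label{lem:degree}
For $f$ as in \eqref{eq:conjugate},
\begin{equation}\label{eq:Delta}
 \Delta(f)=\frac12\sum a_{\alpha\beta}a_{\alpha'\beta'}
 \bigl[T_{\alpha+\alpha'}(x)T_{|\beta-\beta'|}(y)+T_{|\alpha-\alpha'|}(x)T_{\beta+\beta'}(y)\bigr],
\end{equation}
where the sum runs over ordered pairs $(\alpha,\beta)$, $(\alpha',\beta')$. If the coefficients of $f$ are supported in $\Omega(s,r)$, then $\Delta(f)\in\Pol_{s+r}$.
\end{lemma}

\begin{proof}
The product formulae for sines and cosines give
\[
 T_\alpha T_{\alpha'}=\tfrac12(T_{|\alpha-\alpha'|}+T_{\alpha+\alpha'}),\qquad
 (1-x^2)U_{\alpha-1}U_{\alpha'-1}=\tfrac12(T_{|\alpha-\alpha'|}-T_{\alpha+\alpha'}).
\]
Apply these in both variables and subtract. Only the mixed products survive, which proves \eqref{eq:Delta}. The first product in the bracket has degree
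\begin{equation}\label{eq:degree}
 \max\bigl\{(\alpha+\beta)+(\alpha'-\beta'),\ (\alpha'+\beta')+(\alpha-\beta)\bigr\}.
\end{equation}
The degree of the second is obtained by exchanging $\alpha\leftrightarrow\beta$ and $\alpha'\leftrightarrow\beta'$. On $\Omega(s,r)$ both are at most $s+r$.
\end{proof}

\begin{lemma}[Sign of the integral]\label{lem:sign}
If $f\ne0$, then $I(\Delta(f))<0$.
\end{lemma}

\begin{proof}
For $\alpha,\alpha'$ in a sufficiently large finite range of positive integers, put
\[
 \mathsf U_{\alpha\alpha'}=\int_{-1}^1(1-x^2)U_{\alpha-1}U_{\alpha'-1}\dd x,
 \qquad
 \mathsf T_{\alpha\alpha'}=\int_{-1}^1T_\alpha T_{\alpha'}\dd x .
\]
By the product formulae, and since $\alpha+\alpha'\ge2$,
\begin{equation}\label{eq:hankel}
\begin{aligned}
 (\mathsf U-\mathsf T)_{\alpha\alpha'}
 &=-\int_{-1}^1T_{\alpha+\alpha'}\dd x
 =\frac{1+(-1)^{\alpha+\alpha'}}{(\alpha+\alpha')^2-1}\\
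 &=\frac12\int_{-1}^1\tau^{\alpha-1}\tau^{\alpha'-1}(1-\tau^2)\dd\tau .
\end{aligned}
\end{equation}
Thus $\mathsf U$, $\mathsf T$ and $\mathsf U-\mathsf T$ are Gram matrices of linearly independent functions, and all three are positive definite. It follows that
\[
 \mathsf U\otimes\mathsf U-\mathsf T\otimes\mathsf T
 =(\mathsf U-\mathsf T)\otimes\mathsf U+\mathsf T\otimes(\mathsf U-\mathsf T)
\]
is positive definite. Its value on the vector $(a_{\alpha\beta})$ is $-I(\Delta(f))$.
\end{proof}

\begin{theorem}[Conjugate of an alias]\label{thm:obstruction}
Let $f$ be an alias of a rule of degree $t$ with real weights. Suppose that some polynomial $h$ satisfies
\[
 I(fh)=0,\qquad \Delta(f)-fh\in\Pol_t .
\]
Then $L\bigl((f^\sharp)^2\bigr)<0$. In particular the rule is not positive.
\end{theorem}

\begin{proof}
The polynomials $(f^\sharp)^2$ and $\Delta(f)-fh$ agree on $X$. By exactness and Lemma~\ref{lem:sign},
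\[
 L\bigl((f^\sharp)^2\bigr)=L(\Delta(f)-fh)=I(\Delta(f)-fh)=I(\Delta(f))<0 .
 \qedhere
\]
\end{proof}

Theorem~\ref{thm:intro-alias} follows by taking $h=0$ and using Lemma~\ref{lem:degree}.

\begin{remark}
For the Chebyshev weight $(1-x^2)^{-1/2}$ the matrix corresponding to \eqref{eq:hankel} is zero, and Lemma~\ref{lem:sign} becomes an equality. This is consistent with the smaller rules that exist for that weight.
\end{remark}

\section{Lower bounds in every degree}\label{sec:count}

Let $V(s,r)$ be the space of polynomials whose coefficients in \eqref{eq:conjugate} are supported in $\Omega(s,r)$.

\begin{lemma}[Size of the index set]\label{lem:count}
For $t\ge3$ there are integers $s,r\ge0$ with $s+r=t$ and $|\Omega(s,r)|\ge(t^2-3)/6$.
\end{lemma}

\begin{proof}
There are $\binom s2$ pairs of positive integers with $\alpha+\beta\le s$. The number of these with $\alpha-\beta>r$ is
\[
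 \sum_{\beta\ge1}\max\{0,\ s-r-2\beta\}\le\frac{(s-r-1)^2}4,
\]
and equally many have $\beta-\alpha>r$. With $r=t-s$ this gives
\[
 |\Omega(s,r)|\ge\frac{s(s-1)-(2s-t-1)^2}2
 =\frac{t^2}6-\frac18-\frac32\Bigl(s-\frac{4t+3}6\Bigr)^2 .
\]
Take for $s$ an integer nearest to $(4t+3)/6$. Then $s\le2t/3+1\le t$, and the right side is at least $t^2/6-1/2$.
\end{proof}

\begin{theorem}[Lower bound]\label{thm:lower}
If a rule of degree $t$ has $N$ nodes, of which $N_-$ have negative weight, then
\[
 N+N_-\ge\frac{t^2-3}6 .
\]
\end{theorem}

\begin{proof}
The case $t\le2$ is trivial. Otherwise choose $s,r$ by Lemma~\ref{lem:count} and put $Z=V(s,r)\cap\Al_X$. Proposition~\ref{prop:forced}(a) gives $\dim Z\ge|\Omega(s,r)|-N$. For $0\ne f\in Z$, Lemma~\ref{lem:degree} and Theorem~\ref{thm:obstruction} give $L((f^\sharp)^2)<0$. So $f^\sharp$ is nonzero at some node of negative weight. Evaluation of $f^\sharp$ at these nodes is therefore an injective linear map on $Z$, and $\dim Z\le N_-$.
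\end{proof}

\begin{corollary}[Signed weights]\label{cor:signed}
Every rule of degree $t$ with real weights has at least $7t^2/48$ nodes. No rule of even degree $t\ge20$ has corank zero.
\end{corollary}

\begin{proof}
By \eqref{eq:fisher}, $N-N_-\ge D_m\ge(t+1)(t+3)/8$. Adding Theorem~\ref{thm:lower} gives $2N\ge(7t^2+12t-3)/24$. A rule of corank zero is positive by \eqref{eq:fisher}. For $t=2m$ it therefore satisfies $D_m\ge(4m^2-3)/6$, that is, $m^2-9m-9\le0$. Hence $m\le9$.
\end{proof}

\begin{corollary}[Cubes]\label{cor:cube}
Fix $d\ge2$. A positive rule of degree $t$ for the constant weight on $[-1,1]^d$ has at least
\[
 \Bigl(\frac{d-1}{2d-1}\Bigr)^{d-1}\frac{t^d}{d!}-O(t^{d-1})
\]
nodes.
\end{corollary}

\begin{proof}
Write the coordinates as $(x,y,z)$ with $z\in\R^{d-2}$, and let $s+r=t$ with $s\ge r$. Consider the span of the polynomials $U_{\alpha-1}(x)U_{\beta-1}(y)z^\gamma$ with
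\[
 \alpha+\beta+|\gamma|\le s,\qquad|\alpha-\beta|+|\gamma|\le r .
\]
Form $f^\sharp$ and $\Delta(f)$ with $z$ as a parameter. By \eqref{eq:degree}, $\Delta(f)$ has total degree at most $t$. If $f\ne0$, then Lemma~\ref{lem:sign} applies for almost every $z$, so $\Delta(f)$ has negative integral over the cube. As in Theorem~\ref{thm:obstruction}, the span contains no alias. Its dimension is the volume of the index region up to $O(t^{d-1})$, and that volume is
\[
 \frac{(s-r)r^{d-1}}{(d-1)!}+\frac{r^d}{d!}.
\]
Take $r=\lfloor(d-1)t/(2d-1)\rfloor$.
\end{proof}

The classical leading term is $(t/2)^d/d!$. Corollary~\ref{cor:cube} multiplies it by $2\bigl(1-\frac1{2d-1}\bigr)^{d-1}$, which exceeds $2/\sqrt e$.

\section{Small corank in odd degree}\label{sec:moller}

In this section $t=2n-1$. The correction term $h$ in Theorem~\ref{thm:obstruction} now gives a sharp constant.

\begin{theorem}[At most four orthogonal aliases]\label{thm:four}
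Every positive rule of degree $2n-1$ satisfies $\dim(\Orth_n\cap\Al_X)\le4$. Consequently $c\ge n-3$ and $N\ge D_n-4$.
\end{theorem}

\begin{proof}
Suppose that the dimension is at least five. Then $n\ge4$, and there is an alias
\[
 f=\sum_{i=2}^{n-2}k_iP_i(x)P_{n-i}(y).
\]
Expand $f$ as in \eqref{eq:conjugate}. By degree and parity, $a_{\alpha\beta}\ne0$ implies $\alpha+\beta\le n+2$ and $\alpha+\beta\equiv n\pmod2$. The leading form of $f$ is
\[
 f_n=2^n\sum_{\alpha+\beta=n+2}a_{\alpha\beta}\,x^{\alpha-1}y^{\beta-1}.
\]
It is divisible by $x^2y^2$, so its nonzero terms have $\alpha,\beta\ge3$. Therefore every index in the support satisfies $|\alpha-\beta|\le n-4$, with the two possible exceptions $(n-1,1)$ and $(1,n-1)$.

By \eqref{eq:degree}, all terms of \eqref{eq:Delta} have degree at most $2n$. Degree $2n$ occurs only when one index has $\alpha+\beta=n+2$ and the other is exceptional. The terms of degree $2n$ arising from $(n-1,1)$ sum to
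\[
 a_{n-1,1}\sum_{\alpha+\beta=n+2}a_{\alpha\beta}\,T_{\alpha+n-1}(x)T_{\beta-1}(y).
\]
Each product here has leading coefficient $2^{2n-2}$, so the part of degree $2n$ is $2^{n-2}a_{n-1,1}x^nf_n$. The index $(1,n-1)$ is symmetric. Hence
\[
 \Delta(f)-fh\in\Pol_{2n-1},\qquad h=2^{n-2}(a_{n-1,1}x^n+a_{1,n-1}y^n).
\]
Every term of $f$ has a Legendre factor of positive degree in each variable, so $I(fx^n)=I(fy^n)=0$. Theorem~\ref{thm:obstruction} now contradicts positivity.

Finally, Proposition~\ref{prop:forced}(b) gives $n+1-c\le4$, and so $N=D_{n-1}+c\ge D_n-4$.
\end{proof}

To pass to real weights we need the equality case of M\"oller's bound. This is known; see \cite{Cools97,Moller79}. We give a proof to keep the argument self-contained.

\begin{lemma}[M\"oller]\label{lem:moller}
A rule of degree $2n-1$ with real weights has at least $M_n$ nodes. If it has exactly $M_n$ nodes, it is positive.
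\end{lemma}

\begin{proof}
Let $E\subset\R^X$ consist of the evaluations of the polynomials in $\Pol_{n-1}$ that have the parity of $n-1$ under $\xi\mapsto-\xi$. Let $F$ consist of the evaluations of the polynomials in $\Pol_n$ of the opposite parity. By exactness, $\langle\cdot,\cdot\rangle_X$ is positive definite on $E$, and $E\perp F$. Hence $E\cap F=0$. The dimension of $E$ is $n(n+2)/4$ for even $n$ and $(n+1)^2/4$ for odd $n$.

Choose a linear form $\ell$ with no zero on $X'=X\setminus\{0\}$. Then $\ell E\subset F$. Multiplication by $\ell$ on $E$ has a kernel of dimension at most one, and it is injective if $n$ is even. Thus $N\ge\dim E+\dim\ell E\ge M_n$.

Suppose that $N=M_n$. Then $F=\ell E$ and $\R^X=E\oplus\ell E$. There is an even polynomial $e\in\Pol_n$ with $e(0)\ne0$ that vanishes on $X'$. For odd $n$ it comes from the kernel just mentioned, which must be nonzero. For even $n$ we have $1\in F=\ell E$, so we may take $e=1-\ell p$; in this case $0\notin X$. In both cases the restriction $E'$ of $E$ to $X'$ satisfies $\R^{X'}=E'\oplus\ell E'$.

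Let $\ell'$ be a linear form independent of $\ell$. Since $\ell'E\subset F=\ell E$, the space $E'$ is stable under multiplication by $\ell'/\ell$. It is therefore the direct sum of its restrictions to the lines through the origin. The number of points of $X'$ on each line is twice the dimension of the corresponding restriction.

Suppose that the points of $X'$ on such a line have $j$ distinct distances from the origin. The polynomial $e$ shows that $j\le\lfloor n/2\rfloor$. The polynomials defining $E$ supply $\lceil n/2\rceil$ consecutive monomials of one parity on the line, so the restriction has dimension $j$. The line thus carries $2j$ points of $X'$, and it follows that $X=-X$.

By dimension, $E$ and $F$ are now the full spaces of functions on $X$ of the two parities. Their orthogonality gives $w_\xi=w_{-\xi}$, and positive definiteness on $E$ gives $w_\xi>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:intro-moller}]
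The first assertion is Theorem~\ref{thm:four}. A rule with $M_n$ nodes is positive by Lemma~\ref{lem:moller} and has corank $\lfloor n/2\rfloor$. Theorem~\ref{thm:four} gives $\lfloor n/2\rfloor\ge n-3$, so $n\le6$. For $n=1,\dots,6$, rules with $1,4,7,12,17,24$ nodes are known \cite{CH88,CR93,Moller76,Stroud71}.
\end{proof}

\section{The lattice and the approximate rule}\label{sec:lattice}

Sections~\ref{sec:lattice} and~\ref{sec:exact} are devoted to the following statement.

\begin{theorem}[Upper bound]\label{thm:upper}
There is an absolute constant $C_0$ with the following property. For every $\eps\in(0,1/4)$ and all sufficiently large $t$, some positive rule of degree $t$ has at most $(1/6+C_0\eps)t^2$ nodes, all in the open square.
\end{theorem}

\noindent\textbf{Standing conventions for Sections~\ref{sec:lattice} and~\ref{sec:exact}.}
Fix $\eps$ and put $B=(1+\eps)t$. The constants $C$ may depend on $\eps$ and on the cut-off functions below, but not on $t$ or on the polynomial $p\in\Pol_t$. The symbol $\negl$ means $O(t^{-A})$ for every $A$, with the same uniformity.

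We identify $S$ with $[0,\pi]^2$ through $(x,y)=(\cos\theta,\cos\varphi)$, and write $\vartheta=(\theta,\varphi)$ and $R_\delta=[\delta,\pi-\delta]^2$. Gradients are taken with respect to $\vartheta$. The area element is $J\dd\vartheta$, where $J=\sin\theta\sin\varphi$. A polynomial $p\in\Pol_t$ becomes a trigonometric polynomial
\[
 p(\vartheta)=\sum_{k\in\Z^2,\ |k|_1\le t}p_ke^{ik\cdot\vartheta},\qquad|p_k|\le\|p\| .
\]

\subsection{The lattice}

Define
\[
 \Lambda^*=\bigl\{\omega\in\R^2:(\omega_1+\omega_2,\ \omega_1-\omega_2)=B\,(2a+b,\ \tfrac23b)\text{ for some }a,b\in\Z\bigr\}.
\]
This lattice has covolume $2B^2/3$. The \emph{node lattice} is
\[
 \Lambda=\{\lambda\in\R^2:\omega\cdot\lambda\in2\pi\Z\text{ for all }\omega\in\Lambda^*\}.
\]
It has covolume $v=6\pi^2/B^2$, and so it has $B^2/6+O(t)$ points in $[0,\pi]^2$. Put $\mathcal D=\{\omega:|\omega|_1<B\}$.

\begin{lemma}[Three-point cosets]\label{lem:cosets}
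\leavevmode
\begin{enumerate}
\item[(a)] The only point of $\Lambda^*$ in $\mathcal D$ is the origin.
\item[(b)] Let $\Sigma$ be the intersection of $\mathcal D$ with a coset of $\Lambda^*$. Then all complex numbers $(z_\omega)_{\omega\in\Sigma}$ satisfy
\[
 \sum_{\omega\in\Sigma}|z_\omega|^2\le C\Bigl(\Bigl|\sum_{\omega\in\Sigma}z_\omega\Bigr|^2+B^{-2}\Bigl|\sum_{\omega\in\Sigma}z_\omega\,\omega\Bigr|^2\Bigr).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
In the coordinates $(\omega_1+\omega_2,\omega_1-\omega_2)/B$, the set $\mathcal D$ is $(-1,1)^2$ and the lattice is $\{(2a+b,2b/3)\}$. A lattice point in this square has $2a+b=0$ and $|b|\le1$, so $a=b=0$. This proves (a).

For a fixed coset, at most three consecutive values of $b$ give a second coordinate in $(-1,1)$. Each of them admits at most one value of $a$. If there are three points, the first coordinates of the outer two are congruent modulo $2$ and hence equal. That of the middle point differs from them by an odd integer. So $\Sigma$ is always affinely independent.

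Fix $\omega_0\in\Sigma$. Only finitely many configurations $(\Sigma-\omega_0)/B$ can occur, and they do not depend on $B$. This gives the inequality with $\omega-\omega_0$ in place of $\omega$. Since $|\omega_0|\le B$, part (b) follows.
\end{proof}

\begin{lemma}[Integration and sampling on the lattice]\label{lem:poisson}
Fix a smooth function $\psi$ with compact support in $(0,\pi)^2$. For $p\in\Pol_t$, put $G=\psi p$, extended by zero to $\R^2$. Then
\begin{align}
 v\sum_{\lambda\in\Lambda}G(\lambda)&=\int G\dd\vartheta+\negl\|p\|,\label{eq:lattice-int}\\
 \int|G|^2\dd\vartheta&\le Cv\sum_{\lambda\in\Lambda}\bigl(|G(\lambda)|^2+B^{-2}|\nabla G(\lambda)|^2\bigr)+\negl\|p\|^2 .\label{eq:lattice-samp}
\end{align}
\end{lemma}

\begin{proof}
Let $\widehat G(\omega)=\int Ge^{-i\omega\cdot\vartheta}\dd\vartheta=\sum_kp_k\widehat\psi(\omega-k)$. If $\omega\notin\mathcal D$ and $|k|_1\le t$, then $|\omega-k|_1\ge\frac\eps{1+\eps}|\omega|_1$. The sum has $O(t^2)$ terms and $\widehat\psi$ decreases rapidly. Hence, for every $A$,
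\begin{equation}\label{eq:tail}
 |\widehat G(\omega)|\le C_A\|p\|\,|\omega|_1^{-A}\qquad(\omega\notin\mathcal D).
\end{equation}
Poisson summation gives
\begin{equation}\label{eq:poisson}
 v\sum_{\lambda\in\Lambda}G(\lambda)e^{-i\omega\cdot\lambda}=\sum_{\kappa\in\Lambda^*}\widehat G(\omega+\kappa).
\end{equation}
By \eqref{eq:tail}, the terms with $\omega+\kappa\notin\mathcal D$ contribute $\negl\|p\|$, uniformly in $\omega$. Taking $\omega=0$ and using Lemma~\ref{lem:cosets}(a) proves \eqref{eq:lattice-int}.

Let $\mathcal C$ be a fundamental cell of $\Lambda^*$; its area is $4\pi^2/v$. Parseval's identity for \eqref{eq:poisson}, applied to $G$ and to $\nabla G$, gives
\begin{align*}
 \int_{\mathcal C}\Bigl|\sum_\kappa\widehat G(\omega+\kappa)\Bigr|^2\dd\omega&=4\pi^2v\sum_\lambda|G(\lambda)|^2,\\
 \int_{\mathcal C}\Bigl|\sum_\kappa\widehat G(\omega+\kappa)\,(\omega+\kappa)\Bigr|^2\dd\omega&=4\pi^2v\sum_\lambda|\nabla G(\lambda)|^2 .
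\end{align*}
In both inner sums we may discard the terms outside $\mathcal D$, by \eqref{eq:tail}. Apply Lemma~\ref{lem:cosets}(b) to the remaining terms and integrate over $\mathcal C$. This bounds $\int_{\mathcal D}|\widehat G|^2$ by the right side of \eqref{eq:lattice-samp}. The integral of $|\widehat G|^2$ outside $\mathcal D$ is $\negl\|p\|^2$, and Plancherel's theorem completes the proof.
\end{proof}

\subsection{The boundary layer}

Consider the Gauss--Legendre rule with $2t$ nodes on $[-1,1]$. It is exact through degree $4t-1$. Its nodes $\cos\theta_j$ satisfy
\begin{equation}\label{eq:bruns}
 \frac{(j-\frac12)\pi}{2t+\frac12}<\theta_j<\frac{j\pi}{2t+\frac12}\qquad(1\le j\le2t)
\end{equation}
by \cite[Theorem~6.21.2]{Szego}. Each weight is the reciprocal of the sum of the squares of the first $2t$ orthonormal Legendre polynomials at the node, and so is at least $1/(2t^2)$. Let $\Gamma$ be the node set of the corresponding product rule. Its weights $\gamma_\zeta$ are at least $1/(4t^4)$ and sum to $4$.

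\begin{lemma}\label{lem:gauss}
Fix a smooth function $\eta$ on $[0,\pi]^2$ that is constant near the boundary. For $q\in\Pol_{2t}$,
\[
 \sum_{\zeta\in\Gamma}\gamma_\zeta\,\eta(\zeta)q(\zeta)=I(\eta q)+\negl\|q\| .
\]
\end{lemma}

\begin{proof}
The function $\eta$ extends to a smooth periodic function that is even in each variable. Truncating its Fourier series gives $\eta_t\in\Pol_t$ with $\|\eta-\eta_t\|=\negl$. The product rule integrates $\eta_tq\in\Pol_{3t}$ exactly. Both the rule and the integral are positive functionals of mass $4$.
\end{proof}

\subsection{The approximate rule}

For $j=1,2,3$ choose smooth functions $0\le\psi_j\le1$ with $\psi_j=1$ on $R_{(j+1)\eps}$ and $\psi_j=0$ outside $R_{j\eps}$. Put $\chi=(\psi_1+\psi_3)/2$. Then
\begin{equation}\label{eq:chi}
 \chi=1\text{ on }R_{4\eps},\qquad
 \chi\ge\tfrac12\text{ on }R_{2\eps},\qquad
 \chi\le\tfrac12\text{ outside }R_{3\eps}.
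\end{equation}
Define
\[
 L_0(p)=v\sum_{\lambda\in\Lambda}\chi(\lambda)J(\lambda)p(\lambda)
 +\sum_{\zeta\in\Gamma}\gamma_\zeta\bigl(1-\chi(\zeta)\bigr)p(\zeta),
\]
omitting the terms of weight zero. If a lattice node coincides with a Gauss node, we keep the two terms separate.

\begin{proposition}[Near exactness]\label{prop:approx}
The functional $L_0$ has positive weights and nodes in the open square. For large $t$ it has at most $(1/6+C_0\eps)t^2$ nodes, with $C_0$ absolute. Moreover
\[
 L_0(p)=I(p)+\negl\|p\|\qquad(p\in\Pol_t).
\]
\end{proposition}

\begin{proof}
There are at most $(1+\eps)^2t^2/6+O(t)$ lattice nodes. The Gauss nodes that occur lie outside $R_{4\eps}$. By \eqref{eq:bruns} their number is $O(\eps t^2+t)$, with an absolute constant. For the error, apply \eqref{eq:lattice-int} with $\psi=\chi J$ and Lemma~\ref{lem:gauss} with $\eta=1-\chi$, and add.
\end{proof}

\section{The exact correction}\label{sec:exact}

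Call the lattice nodes in $R_{2\eps}$ and the Gauss nodes outside $R_{3\eps}$ \emph{active}. Denote them by $\vartheta_j$, and their weights in $L_0$ by $w_j$. By \eqref{eq:chi}, for large $t$,
\begin{equation}\label{eq:weights}
 \frac1{8t^4}\le w_j\le4 .
\end{equation}
For $p\in\Pol_t$ put $\sigma(p)=\max_j\max\{|p(\vartheta_j)|,|\nabla p(\vartheta_j)|\}$.

\begin{proposition}[Sampling at the active nodes]\label{prop:sampling}
For large $t$, every $p\in\Pol_t$ satisfies $\|p\|_2\le C\sigma(p)$.
\end{proposition}

\begin{proof}
The function $\psi_2$ is supported in $R_{2\eps}$, where all lattice nodes are active. The number of these nodes is $O(1/v)$. Since $J\le1$, inequality \eqref{eq:lattice-samp} with $\psi=\psi_2$ gives
\[
 I(\psi_2^2p^2)\le C\sigma(p)^2+\negl\|p\|^2 .
\]
Every Gauss node at which $\psi_2\ne1$ is active. Lemma~\ref{lem:gauss}, with $\eta=(1-\psi_2)^2$ and $q=p^2$, gives
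\[
 I\bigl((1-\psi_2)^2p^2\bigr)\le4\sigma(p)^2+\negl\|p\|^2 .
\]
Hence $\|p\|_2^2\le C\sigma(p)^2+\negl\|p\|^2$. By \eqref{eq:nikolskii}, the last term is at most $\frac12\|p\|_2^2$ for large $t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Let $z=(\delta_j,e_j)_j$, with $\delta_j\in\R$ and $e_j\in\R^2$ for each active node, and give these vectors the Euclidean norm. Let $L_z$ be obtained from $L_0$ by replacing $w_j$ with $w_j+\delta_j$ and $\vartheta_j$ with $\vartheta_j+e_j$. We regard $L_z$ as an element of the dual of $(\Pol_t,\|\cdot\|_2)$.

The derivative $K$ of $z\mapsto L_z$ at $z=0$ is given by
\[
 (Kz)(p)=\sum_j\bigl(\delta_j\,p(\vartheta_j)+w_j\,e_j\cdot\nabla p(\vartheta_j)\bigr).
\]
Its adjoint sends $p$ to $(p(\vartheta_j),w_j\nabla p(\vartheta_j))_j$. By \eqref{eq:weights} and Proposition~\ref{prop:sampling}, this vector has norm at least $C^{-1}t^{-4}\|p\|_2$. So $K$ is onto and has a linear right inverse $K^+$ of norm at most $Ct^4$.

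By Bernstein's inequality and \eqref{eq:nikolskii}, the first and second derivatives of $p$ are bounded by $Ct^4\|p\|_2$. The Hessian of $z\mapsto L_z(p)$ is block diagonal, with one $3\times3$ block for each active node. Its norm is therefore at most $Ct^4\|p\|_2$ for $|z|\le1$. It follows that the remainder
\[
 H(z)=L_z-L_0-Kz
\]
has Lipschitz constant at most $Ct^4\rho$ on the ball $|z|\le\rho$, for $\rho\le1$. Also $H(0)=0$.

Take $\rho=t^{-9}$ and consider the map
\[
 z\longmapsto K^+\bigl(I-L_0-H(z)\bigr).
\]
On the ball $|z|\le\rho$ its Lipschitz constant is at most $C/t$. Its value at $0$ has norm $\negl$, by Proposition~\ref{prop:approx} and \eqref{eq:nikolskii}. For large $t$ it is thus a contraction of the ball into itself. Its fixed point satisfies $Kz=I-L_0-H(z)$, which says that $L_z=I$ on $\Pol_t$.

The weights remain positive by \eqref{eq:weights}. By \eqref{eq:bruns}, every node of $L_0$ is at distance at least $1/(Ct)$ from the boundary of $[0,\pi]^2$, so the moved nodes remain interior. Merging coincident nodes gives the required rule.
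\end{proof}

\section{The asymptotic minimum on the square}\label{sec:minimum}

Theorem~\ref{thm:lower} with $N_-=0$ gives $N(t)\ge(t^2-3)/6$. Letting $\eps\to0$ in Theorem~\ref{thm:upper} gives positive rules with interior nodes whose size matches this to leading order. This proves Theorem~\ref{thm:main}, which we restate as follows.

\begin{theorem}[Asymptotic minimum]
Whether or not the nodes are required to lie in the square,
\[
 \boxed{N(t)=\Bigl(\frac16+o(1)\Bigr)t^2}\,.
\]
\end{theorem}

\section{Instability and open problems}\label{sec:further}

The lower bound depends on exactness. It fails if one allows an error as small as an arbitrary fixed power of $1/t$.

\begin{corollary}[Approximate rules]
Let $\delta,A>0$. For all sufficiently large $t$ there is a formula $L_1$ with positive weights and at most $(1/8+\delta)t^2$ nodes in the open square such that
\[
 |L_1(p)-I(p)|\le t^{-A}\|p\|\qquad(p\in\Pol_t).
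\]
\end{corollary}

\begin{proof}
The error estimate in Proposition~\ref{prop:approx} uses part (a) of Lemma~\ref{lem:cosets} but not part (b). Part (a) also holds for the lattice defined by $(\omega_1+\omega_2,\omega_1-\omega_2)\in B\Z^2$. The corresponding node lattice has $B^2/8+O(t)$ points in $[0,\pi]^2$. Repeat the construction of $L_0$ with this lattice and a sufficiently small $\eps$.
\end{proof}

Several questions are left open. We have not determined the order of $N(t)-t^2/6$; the parameter count suggests that it is linear in $t$. The first undecided odd degree is $13$, where Theorem~\ref{thm:four} gives $32$ nodes and the rule of \cite{CH88} has $33$. For signed weights our bounds leave the leading constant between $7/48$ and $1/6$. Finally, Corollary~\ref{cor:cube} falls short of the parameter count when $d\ge3$, and we know no analogue of the conjugation \eqref{eq:conjugate} for the triangle, the disc or the sphere.

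\end{document}
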